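\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{{\bf Periodic points of $\p$-adic algebraic functions and class number formulas over totally real fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morton's determination of the periodic points of the quintic modular equation for the Rogers-Ramanujan continued fraction is extended to every totally real field $F$, every prime $\p$ of $F$, and every level. The periodic points generate the inertia fields of extended ring class fields over CM extensions of $F$ in which $\p$ splits. The same fields, and no others, are generated by the periodic points of a $\p$-adic algebraic function of one variable, defined on all the integers of the maximal unramified extension of $F_\p$. All cases in which Morton's class number formula holds are then found. Apart from those in which it reduces to a formula for ring class fields, they are the levels $5,7,8,9,11$ over $\Q$ and the primes of norm $29$ in $\Q(\sqrt5)$.
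\end{abstract}

\section{Introduction.}

A multi-valued algebraic function $\g$ on a curve $X$ assigns to each point $x$ a finite set $\g(x)\subset X$. Following Morton \cite{m1}, we say that $x$ has period $n$ if there is a chain $x=x_0,x_1,\dots,x_n=x$ with $x_i\in\g(x_{i-1})$. The subject of \cite{m3} is the function defined by
\begin{equation}
(y^4+2y^3+4y^2+3y+1)x^5=y(y^4-3y^3+4y^2-2y+1),
\label{rr}
\end{equation}
the relation between the values $x=r(\tau)$ and $y=r(5\tau)$ of the Rogers-Ramanujan continued fraction. Morton proves that its periodic points, other than $0$ and $\frac{-1\pm\sqrt5}{2}$, are CM values of $r$ belonging to the imaginary quadratic orders in which $5$ splits. They generate inertia fields in extended ring class fields, they are unramified over $\Q_5(\sqrt5)$, and those unramified over $\Q_5$ are periodic points of a single-valued $5$-adic function. We will prove such statements for an arbitrary totally real ground field, prime and level. \medskip

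Let $F\subset\mathbb R$ be totally real of degree $\nu$, with ring of integers $\oo$. Let $\p\mid p$ be a prime of $F$ with norm $q$, valuation $v$ and prime element $\varpi\in\oo$. Let $\mathsf K$ be the maximal unramified algebraic extension of $F_\p$, with ring of integers $\mathsf R$ and Frobenius automorphism $\sigma$. Fix an ideal $\mathfrak N=\mathfrak n\p^m$ with $\p\nmid\mathfrak n$ and $m\ge0$. Fix also a squarefree ideal $\mathfrak d$, prime to $\p$, whose number of prime factors is congruent to $\nu-1$ (mod $2$). Thus $\mathfrak d=(1)$ is allowed for odd $\nu$, and any prime $\mathfrak d\ne\p$ for even $\nu$.

Let $K\subset\C$ be a totally imaginary quadratic extension of $F$. Call an $\oo$-order $\OO\subset K$ {\it admissible} if $\p=\wp\wp'$ splits in $K$, no prime factor of $\mathfrak d$ splits in $K$, and the conductor of $\OO$ is prime to $\p\mathfrak d$. The extended ring class field $L_{\OO,\mathfrak N}$ is the class field of $K$ for the group $\{a\in\hat\OO^\times: a\equiv1\bmod\mathfrak N\hat\OO\}$, where hats denote finite adelic completions. We write $F_{\OO,\wp}$ for the inertia field of $\wp$ in $L_{\OO,\mathfrak N}/K$, and $\sigma_\wp$ for the Frobenius automorphism of $\wp$ in $F_{\OO,\wp}/K$. \medskip

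Let $B$ be the quaternion algebra over $F$ of discriminant $\mathfrak d$ which splits at the given real place and at no other. Choose a maximal order $R$, with $R_\p=M_2(\oo_\p)$, and an integer $s\ge\max(m,1)$. Let $U^\p$ be the group of units of $\hat R$ away from $\p$ which are $\equiv1$ (mod $\mathfrak n\hat R$), and put $U=U^\p U_\p$, where
$$U_\p=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in GL_2(\oo_\p):\ c\equiv0\ (\textrm{mod}\ \p^s),\ d\equiv1\ (\textrm{mod}\ \p^m)\right\}.$$
With $\mathcal H=\C-\mathbb R$, the Shimura curve $X=B^\times\backslash(\mathcal H\times\hat B^\times)/U$ is defined over $F$. So is the $q$-valued algebraic function
$$\g([\tau,g])=\{[\tau,gu\beta]:\ u\in U_\p\},\qquad\beta=\diag(\varpi^{-1},1)\in GL_2(F_\p).$$
If $\tau\in\mathcal H$ is fixed by a non-central element of $B^\times$, its stabilizer is $\iota(K^\times)$ for a field $K$ as above. We normalize $\iota:K\to B$ so that $\iota(\alpha)$ multiplies tangent vectors at $\tau$ by $\alpha/\bar\alpha$. The pair $(\tau,g)$ is {\it adapted} to $(\OO,\wp)$ if
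\begin{equation}
\iota^{-1}(g\hat Rg^{-1})=\hat\OO\quad\textrm{and}\quad g_\p^{-1}\iota(\alpha)g_\p=\diag(\alpha_\wp,\alpha_{\wp'})\ \textrm{ for }\alpha\in K.
\label{adapt}
\end{equation}
In that case we say that the point $[\tau,g]$ has {\it type} $(\OO,\wp)$. \bigskip

\noindent{\bf Theorem 1.1.} {\it The periodic points of $\g$ over $\C$, $\overline F$ or $\overline F_\p$ are exactly the points of type $(\OO,\wp)$, with $\OO$ admissible, and every such type occurs. If $x$ has type $(\OO,\wp)$, then $F(x)=F_{\OO,\wp}$, and the minimal period of $x$ is the order of $\sigma_\wp$. Over $\overline F_\p$ every periodic point is rational over $\mathsf K\Sigma$, where $\Sigma$ is the totally real ray class field of $F$ modulo $\mathfrak N$.} \bigskip

The function (\ref{rr}) is the case $F=\Q$, $\mathfrak d=(1)$, $\mathfrak N=(5)$, $s=2$, in which $\Sigma=\Q(\sqrt5)$; see Example 1. In general $X$ has large genus and several geometric components. Even so, one variable is enough for the single-valued $\p$-adic function. Fix an embedding $\overline F\subset\overline F_\p$, and let $\wp_0$ denote the prime which it induces on $K$. \bigskip

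\noindent{\bf Theorem 1.2.} {\it There are an irreducible polynomial $G(x,y)\in F[x,y]$ and a map $\mathsf T:\mathsf R\to\mathsf R$, given by a convergent power series on each residue class modulo a fixed power of $\p$, with the following properties.

(a) $G(z,\mathsf T(z))=0$ and $\mathsf T(z)\equiv z^q$ (mod $\p$) for all $z\in\mathsf R$.

(b) The fields $F(\xi)$ generated by the periodic points $\xi$ of $\mathsf T$ are exactly the fields $F_{\OO,\wp_0}$, for the admissible orders $\OO$. Moreover, $\mathsf T(\xi)=\sigma(\xi)$.

(c) Every orbit of $\mathsf T$ converges to a periodic orbit.} \bigskip

No periodic point and no order has to be excluded in (b). For the maximal order, $F_{\OO,\wp}$ is the ray class field of $K$ modulo $\mathfrak n\wp'^m$. Hence, if $K$ is any CM field and $\wp$ is split over its real subfield, every finite abelian extension of $K$ unramified at $\wp$ lies in a field $F(\xi)$, for suitable $\mathfrak d$ and $\mathfrak N$. \medskip

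For the class number formulas we take $\mathfrak n=\mathfrak d=(1)$, whatever the parity of $\nu$, so that all fields $K$ in which $\p$ splits take part. Let $\mathfrak D_n$ be the set of admissible orders for which $\sigma_\wp$ has order $n$, and let $h(\OO)=|\textrm{Pic}\,\OO|$. Let $e$ be the index of the image of $\oo^\times$ in $(\oo/\p^m)^\times$. With $h^+$ the narrow class number of $F$, put $h_k=h^+$ if $\p^k$ is principal in the narrow sense, and $h_k=0$ otherwise. \bigskip

\noindent{\bf Theorem 1.3.} {\it There are algebraic integers $\alpha_1,\dots,\alpha_b$ $(b\ge0)$ of absolute value $\sqrt q$, depending only on $F$, $\p$ and $m$, such that for all large $n$}
\begin{equation}
\sum_{\OO\in\mathfrak D_n}h(\OO)=\frac1e\sum_{k\mid n}\mu(n/k)\Big(h_kq^k+(-1)^\nu\sum_{i=1}^b\alpha_i^k\Big).
\label{gen}
\end{equation}

Morton's formula is the sharper assertion
\begin{equation}
\sum_{\OO\in\mathfrak D_n}h(\OO)=\frac1e\sum_{k\mid n}\mu(n/k)q^k.
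\label{exact}
\end{equation}
If $e=1$, then $F_{\OO,\wp}$ is the ring class field, and over $\Q$ this case goes back to Deuring \cite{de}. For $F=\Q$ and $e>1$, the formula was proved for $p^m=5$ in \cite{m3}, and for $p^m=8$ and $9$ by Akkarapakam and Morton \cite{am1,am2}. It was conjectured in \cite{m3} for every prime level $p>5$. In \cite{am2} it is shown to fail for many $p\equiv11$ (mod $12$), the conjecture is restricted to $p=7,11$, and a proof for $p=7$ is announced. That paper leaves open whether the formula holds at other primes for large $n$. We settle these questions for all prime powers and all totally real fields. \bigskip

\noindent{\bf Theorem 1.4.} {\it Let $e>1$. Formula (\ref{exact}) holds for all $n>1$ in the following cases:

(i) $F=\Q$ and $p^m\in\{5,7,8,9,11\}$;

(ii) $F=\Q(\sqrt5)$ and $q=29$, in which case $e=2$ for every $m\ge1$.

\noindent In every other case there is a constant $c>0$ such that the two sides of (\ref{exact}) differ by at least $cq^{n/2}$ for infinitely many $n$.} \bigskip

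The proofs use Shimura's reciprocity law \cite{sh} and the integral models of Igusa \cite{ig} and Carayol \cite{ca}. At level prime to $\p$, the correspondence between CM points, Frobenius and ordinary points on Shimura curves is due to Ihara \cite{ih}. Theorem 1.3 is a form of Eichler's trace formula; see \cite{ksw} for recent applications of that formula to quartic CM fields. The main new arguments are the reduction to one variable in Section 4, which rests on an approximation lemma of Buium \cite{bu}, and the classification in Section 6.

Two limitations should be stated. For even $\nu$ we do not know how to avoid the auxiliary prime $\mathfrak d$ in Theorems 1.1 and 1.2. Also, Theorem 1.2 concerns the branch $\mathsf T$ only, and the multi-valued statement is made on the curve $X$.

\section{Iterating the function $\g$.}

The results of this section are group-theoretic. For use in Section 5 we also allow $B$ to be totally definite here. In that case $\mathcal H=\mathbb P^1(\C)$, on which $B^\times\subset GL_2(\C)$ acts by rotations, and $X$ is a finite union of spheres, as in Gross \cite{gr}. The other definitions are unchanged. In both cases a CM subfield of $B$ has two fixed points on $\mathcal H$, which are interchanged by its normalizer.

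For $n\ge0$ let $S_n$ be the set of $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in M_2(\oo_\p)$ with $v(ad-bc)=n$, with $c\equiv0$ (mod $\p^s$), and with $d$ a unit $\equiv1$ (mod $\p^m$). \bigskip

\noindent{\bf Lemma 2.1.} {\it For $n\ge1$ we have $(U_\p\beta^{-1}U_\p)^n=U_\p\beta^{-n}U_\p=S_n$. Every element of $S_n$ is conjugate under $U_\p$ to a matrix $\diag(\lambda,\lambda')$, with $v(\lambda)=n$ and $\lambda'$ a unit.} \medskip

\noindent{\it Proof.} Clearly $S_0=U_\p$ and $S_nS_{n'}\subseteq S_{n+n'}$. The factorization
$$\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}1&b/d\\0&1\end{pmatrix}\begin{pmatrix}(ad-bc)/d&0\\0&d\end{pmatrix}\begin{pmatrix}1&0\\c/d&1\end{pmatrix}$$
then gives $S_n\subseteq U_\p\beta^{-n}U_\p\subseteq S_1^n\subseteq S_n$. For an element of $S_n$ we have $a\in\p$, so its characteristic polynomial is $\equiv t(t-d)$ (mod $\p$). By Hensel's Lemma it has a root $\lambda\in\p$ and a unit root $\lambda'$. The eigenvectors $(1,\frac{c}{\lambda-d})^t$ and $(\frac{b}{\lambda'-a},1)^t$ are the columns of a matrix in $U_\p$. $\square$ \bigskip

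It follows that $x=[\tau,g]$ has period $n$ if and only if there is a $\gamma\in B^\times$ with
\begin{equation}
\gamma\tau=\tau,\qquad g^{-1}\gamma g\in U^\p S_n.
\label{per}
\end{equation}
Assume this holds. After multiplying $g$ by an element of $U_\p$ we have $g_\p^{-1}\gamma g_\p=\diag(\lambda,\lambda')$, with $\lambda\ne\lambda'$. Thus $\gamma$ is not central, so $F(\gamma)=\iota(K)$ for a CM field $K$, and $g_\p$ diagonalizes $\iota(K)$. Hence $\p$ splits in $K$ and (\ref{adapt}) holds, with an order $\OO$ which is maximal at $\p$. At a prime dividing $\mathfrak d$ the algebra $B$ is a division algebra, so $K$ does not split and $\OO$ is maximal there. Therefore $\OO$ is admissible.

Conversely, let $(\tau,g)$ be adapted to $(\OO,\wp)$. An element of $U_\p$ normalizing the diagonal matrices is diagonal, since $s\ge1$. So the type depends only on $x$. The group $U_{\OO,\wp}=\iota^{-1}(gUg^{-1})$ consists of the $a\in\hat\OO^\times$ with $a\equiv1$ (mod $\mathfrak n\hat\OO$) and $a_{\wp'}\equiv1$ (mod $\wp'^m$). Its class field is $F_{\OO,\wp}$. Let $\varpi_\wp$ be the idele of $K$ with component $\varpi$ at $\wp$ and $1$ elsewhere. Any $\gamma$ fixing $\tau$ has the form $\iota(\pi)$, with $\pi\in K^\times$, and (\ref{per}) now reads
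\begin{equation}
\pi\in\varpi_\wp^n\,U_{\OO,\wp}.
\label{pi}
\end{equation}
Such a $\pi$ exists if and only if $\sigma_\wp^n=1$.

Finally, let an admissible pair $(\OO,\wp)$ be given. The field $K$ embeds in $B$, and by the Skolem-Noether theorem the points $\tau$ belonging to $K$ form one $B^\times$-orbit. At a prime $\mathfrak l\nmid\p\mathfrak d$ the lattices in $F_{\mathfrak l}^2$ with multiplier ring $\OO_{\mathfrak l}$ form one nonempty $K_{\mathfrak l}^\times$-orbit. The matrices $g_\p$ satisfying (\ref{adapt}) form one nonempty $K_\p^\times$-orbit, and there is no condition at the primes dividing $\mathfrak d$. So the type occurs. If $\mathfrak n=\mathfrak d=(1)$, its points are permuted simply transitively by $\hat K^\times/K^\times U_{\OO,\wp}$. We have proved the following. \bigskip

\noindent{\bf Theorem 2.2.} {\it The points of $X(\C)$ with period $n$ are the points of type $(\OO,\wp)$ with $\OO$ admissible and $\sigma_\wp^n=1$. Every admissible type occurs. If $\mathfrak n=\mathfrak d=(1)$, there are exactly $[F_{\OO,\wp}:K]$ points of type $(\OO,\wp)$.}

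\section{A $\p$-adic function.}

In Sections 3 and 4 the algebra $B$ is indefinite. The canonical model of $X$ is an irreducible curve over $F$ (\cite{sh}, \cite[\S1]{ca}). We normalize it by the reciprocity law
\begin{equation}
(a,K)\,[\tau,g]=[\tau,\iota(a)^{-1}g],\qquad a\in\hat K^\times,
\label{rec}
\end{equation}
where $(a,K)$ is the Artin symbol which sends prime elements to arithmetic Frobenius automorphisms. Thus a point $x$ of type $(\OO,\wp)$ is algebraic, and
\begin{equation}
K(x)=F_{\OO,\wp},\qquad\sigma_\wp x=[\tau,g\beta]\quad\textrm{for adapted }(\tau,g).
\label{frob}
\end{equation}
The points of period $n$ form a closed subset of $X$ defined over $F$. Its complex points are all algebraic, so it is finite. Theorem 2.2 therefore holds over $\overline F$ and $\overline F_\p$ as well. \medskip

Let $H$ run through the sufficiently small open normal subgroups of $U^\p$, and let $Y_H$ be the curve of level $H\cdot GL_2(\oo_\p)$. We use the following results of Carayol \cite[\S\S1.4, 6, 7, 9, 10]{ca}, written with the signs of (\ref{rec}). For $F=\Q$ see \cite{km} and \cite{buz}.

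\begin{itemize}
\item[(A)] The curves $Y_H$, completed by their cusps if there are any, have smooth projective models over $\oo_{(\p)}$, compatibly with change of $H$ and with the action of $U^\p$.
\item[(B)] Away from the cusps, the limit of these models carries a $U^\p$-equivariant divisible $\oo_\p$-module $\mathcal G$ of dimension $1$ and height $2$, with Tate module $g_\p\oo_\p^2$ at $[\tau,g]$. Each $\mathcal G[\p^j]$ descends to a finite level. On the special fibre at level $H$, $\mathcal G$ is connected over a finite set of (supersingular) points, which meets every component. At the other (ordinary) points its connected part $\mathcal G^0$ and its \'etale quotient $\mathcal G^{et}$ have height $1$.
\item[(C)] (Congruence relation.) Let $\mathcal I_H$ be the finite \'etale covering of the formal ordinary locus which parametrizes generators of $\mathcal G^{et}[\p^m]$. Division by $\mathcal G^0[\p]$ is an endomorphism of $\mathcal I_H$, which reduces to the $q$-th power Frobenius. It sends $[\tau,g]$ to $[\tau,g\beta]$, when the first column of $g_\p$ spans the Tate module of $\mathcal G^0$.
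\end{itemize}

At level $HU_\p$, the first column of $g_\p$ defines a cyclic submodule $C\subset\mathcal G[\p^s]$, and the second defines a generator of $\mathcal G[\p^m]/C[\p^m]$. So the generic fibre of $\mathcal I_H$ is the open and closed part of the ordinary locus on which $C=\mathcal G^0[\p^s]$.

Now divide by the finite group $U^\p/H$. We obtain the affinoid $W^{ord}\subset X$ of points with good ordinary reduction, an open and closed subset $W\subseteq W^{ord}$, and a map
$$T:W\to W,\qquad T(x)\in\g(x).$$
Let $A$ be the ring of invariant functions on $\mathcal I_H$, so that $A[1/\varpi]$ is the ring of analytic functions on $W$. A finite quotient of a smooth relative curve over a discrete valuation ring is smooth \cite[Notes on Chapters 8 and 10]{km}. Hence $I=\textrm{Spec}\,A/\varpi A$ is a smooth affine curve over $\mathbb F_q$. By (C),
\begin{equation}
a\circ T=a^q+\varpi\,\delta(a),\qquad\delta(a)\in A,\quad\textrm{for }a\in A.
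\label{lift}
\end{equation}
For $x,y\in W(\mathsf K)$ and $j\ge1$ this gives
\begin{equation}
x\equiv y\ (\textrm{mod}\ \p^j)\ \Longrightarrow\ T(x)\equiv T(y)\ (\textrm{mod}\ \p^{j+1}).
\label{contr}
\end{equation}

\noindent{\bf Lemma 3.1.} {\it A point $x$ of type $(\OO,\wp)$ lies in $W^{ord}$. It lies in $W$ if and only if $\wp=\wp_0$, and then $x\in W(\mathsf K)$ and $T(x)=\sigma x$.} \medskip

\noindent{\it Proof.} Let $(\tau,g)$ be adapted. By (\ref{rec}), inertia at $\wp_0$ acts through the elements $\iota(u)^{-1}$, for units $u$ of $K_{\wp_0}$. These lie in $g_\p GL_2(\oo_\p)g_\p^{-1}$. So $[\tau,g]$ is a $\mathsf K$-rational point of every $Y_H$, and extends to an $\mathsf R$-point of the limit of the models. It does not meet the cusps, since singular moduli are integral.

On the Tate module, inertia acts nontrivially on the $K_{\wp_0}$-eigenline and trivially on the other eigenline. A connected $p$-divisible group has only finitely many torsion points over a discretely valued field of characteristic $0$. Hence $\mathcal G$ is ordinary at this point. As inertia acts trivially on $\mathcal G^{et}$, the Tate module of $\mathcal G^0$ is the $K_{\wp_0}$-eigenline. This is spanned by the first column of $g_\p$ if $\wp=\wp_0$, and by the second otherwise. The last assertion follows from (C) and (\ref{frob}). $\square$ \bigskip

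\noindent{\it Proof of Theorem 1.1.} By Theorem 2.2 and (\ref{frob}), it remains to show that $K\subseteq F(x)$ and that $x$ is rational over $\mathsf K\Sigma$.

Lemma 3.1 holds for every $F$-embedding $j:\overline F\to\overline F_\p$. If $\rho\in\textrm{Gal}(\overline F/F)$ fixes $x$, it follows that $j$ and $j\rho$ induce the same prime of $K$. Hence $\rho$ is trivial on $K$, and $K\subseteq F(x)$.

For the second point we may assume $\wp'=\wp_0$. An element of $\textrm{Gal}(\overline F_\p/\mathsf K\Sigma)$ acts on abelian extensions as a unit $u\in\oo_\p^\times$. Since it fixes $\Sigma$, there is an $\eta\in\oo^\times$ with $\eta\equiv1$ (mod $\mathfrak n$) and $\eta\equiv u$ (mod $\p^m$). The idele $\eta^{-1}u_{\wp'}$ of $K$ then lies in $U_{\OO,\wp}$, so the automorphism fixes $x$. $\square$ \bigskip

\noindent{\bf Proposition 3.2.} {\it The set $\mathcal P$ of periodic points of $T$ in $W$ is the set of points of the types $(\OO,\wp_0)$. Reduction is a $\sigma$-equivariant bijection $\mathcal P\to I(\overline{\mathbb F}_q)$.} \medskip

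\noindent{\it Proof.} The first statement follows from Theorem 2.2 and Lemma 3.1. Reduction is injective on $\mathcal P$, by (\ref{contr}). By smoothness, the lifts of a point of $I(\mathbb F_{q^n})$ to the unramified extension of degree $n$ form a nonempty complete metric space. The map $T^n$ is a contraction of this space, so it has a fixed point. $\square$ \bigskip

\noindent{\bf Example 1.} Let $F=\Q$, $\mathfrak d=(1)$, $\mathfrak N=(5)$, $s=2$. Then $X$ is the open modular curve for $\Gamma_1(5)\cap\Gamma_0(25)$, and $\g$ is induced by $\tau\mapsto5\tau$. This group is conjugate to $\Gamma(5)$, and $r(5\tau)$ is a coordinate on $X$ defined over $\Q$. In this coordinate $\g$ is given by (\ref{rr}). With $w_d$ as in \cite{m3}, the lattice spanned by $1$ and $w_d/25$ is homothetic to $\wp^2\cap\OO$, where $\OO$ has discriminant $-d$. So the points of types $(\OO,\wp)$ and $(\OO,\wp')$ are the conjugates of $r(w_d/5)$. Morton's three further periodic points are values at cusps.

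\section{Reduction to one variable.}

We will construct a function $\phi\in F(X)$ which takes distinct values at all the points of $\mathcal P$. The tool is the following approximation property. It is due to Buium \cite{bu} for Teichm\"uller points; see also Xie \cite{xie} for lifts of Frobenius. We include the proof. \bigskip

\noindent{\bf Lemma 4.1.} {\it For fixed $a\in A$, the nonzero numbers among the $a(x)$ and the $a(x)-a(y)$, for $x,y\in\mathcal P$, have bounded valuation.} \medskip

\noindent{\it Proof.} For $c\in\mathsf R$ put $\delta(c)=(\sigma c-c^q)/\varpi$. If $1\le v(c)<\infty$, then $v(\delta c)=v(c)-1$. By (\ref{lift}) and $T(x)=\sigma x$ we have $(\delta^ia)(x)=\delta^i(a(x))$ for $x\in\mathcal P$. Since $A/\varpi A$ is noetherian, there is an $N$ such that
$$(\varpi,a,\delta a,\delta^2a,\dots)=(\varpi,a,\delta a,\dots,\delta^{N-1}a).$$
If $v(a(x))\ge N$, then all the generators on the right vanish at $x$ modulo $\p$. Hence no $\delta^i(a(x))$ is a unit, which forces $a(x)=0$. For the differences, apply the same argument to $a\otimes1-1\otimes a\in A\hat\otimes A$ and the map $T\times T$. $\square$ \bigskip

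Choose generators $\partial_1,\dots,\partial_r$ of the $A$-module of continuous $\oo_\p$-derivations of $A$. \bigskip

\noindent{\bf Proposition 4.2.} {\it There are a function $\phi\in F(X)$, regular on $W^{ord}$, and an integer $N\ge1$ such that:

(i) $\phi|_W\in A$, and $v(\phi)<0$ on $W^{ord}-W$;

(ii) $v(\phi(x)-\phi(y))<N$ for all $x\ne y$ in $\mathcal P$;

(iii) $\kappa(x):=\min_jv((\partial_j\phi)(x))<N$ for all $x\in\mathcal P$;

(iv) every class of $\mathsf R$ modulo $\p$ contains a value $\phi(x)$ with $x\in\mathcal P$ and $\kappa(x)=0$.} \medskip

\noindent{\it Proof.} Take the quotient by $U^\p/H$ of the model in (A), and let $Z$ be the set of supersingular points and cusps on its special fibre. Divisor classes of degree $0$ on curves over finite fields are torsion. Hence, on the special fibre, some power of an ample line bundle has a section vanishing exactly on $Z$. A high power of this section lifts to the model. The complement of its zeros is an affine scheme $\textrm{Spec}\,A_0$ over $\oo_{(\p)}$, whose special fibre is the ordinary locus. Let $\mathcal A$ be the integral closure of $A_0[1/\varpi]$ in $F(X)$. The ring of analytic functions on $W^{ord}$ is $\mathcal A\otimes_{A_0}\hat A_0$, where $\hat A_0$ is the $\p$-adic completion, so $\mathcal A$ is dense in it.

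Choose $\bar f\in A/\varpi A$ with $d\bar f\ne0$. At the points where $d\bar f$ does not vanish, $\bar f$ takes all values in $\overline{\mathbb F}_q$ with finitely many exceptions. Take $j\ge1$ with $q^j$ larger than their number, and put $\bar f_0=\bar f^{q^j}-\bar f$. Then $\bar f_0$ takes {\it every} value at some point where $d\bar f_0=-d\bar f$ does not vanish. By density, there is an $f_0\in\mathcal A$ which restricts on $W$ to a lift of $\bar f_0$, and which satisfies $v(f_0-\varpi^{-1})\ge0$ on $W^{ord}-W$. Let $f_1,\dots,f_l$ generate the $F$-algebra $\mathcal A$. After scaling, they are integral on $W^{ord}$ and restrict to elements of $A$.

Let $\Lambda$ be the set of linear forms on $A$ given by $a\mapsto a(x)-a(y)$, for $x\ne y$ in $\mathcal P$, and by $a\mapsto(\partial_ja)(x)$, for $x\in\mathcal P$. Define
$$\phi_0=f_0,\qquad\phi_i=\phi_{i-1}+\varpi^{N_i}f_i,\quad1\le i\le l.$$
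Here $N_i\ge1$ is chosen, by Lemma 4.1, to exceed the valuations of all the nonzero numbers $\lambda(\phi_{i-1})$, $\lambda\in\Lambda$. Then $\lambda(\phi_i)=0$ only if $\lambda(\phi_{i-1})=\lambda(f_i)=0$. So $\phi=\phi_l$ satisfies $\lambda(\phi)=0$ only if all $\lambda(f_i)=0$.

The $f_i$ separate points and tangent vectors. Therefore $\phi$ is injective on $\mathcal P$, and $\kappa(x)$ is finite for all $x\in\mathcal P$. A last application of Lemma 4.1 gives (ii) and (iii). Properties (i) and (iv) follow from $\phi\equiv f_0$ (mod $\p$) and Proposition 3.2. $\square$ \bigskip

\noindent{\it Proof of Theorem 1.2.} For $x\in\mathcal P$, the residue disk of $x$ in $W(\mathsf K)$ has a parameter $t\in\varpi\mathsf R$ vanishing at $x$. In this parameter
$$\phi=\phi(x)+c_1t+c_2t^2+\cdots,\qquad v(c_1)=\kappa(x),$$
with integral coefficients in a finite unramified extension of $F_\p$. The substitution $t=c_1u$ shows that $\phi$ maps the disk $v(t)>\kappa(x)$ bijectively onto the disk $v(z-\phi(x))>2\kappa(x)$, with $v(z-\phi(x))=v(t)+\kappa(x)$. The inverse map $\phi_x^{-1}$ is a convergent power series. Put $\mathsf T_x=\phi\circ T\circ\phi_x^{-1}$. Since $\kappa(Tx)=\kappa(\sigma x)=\kappa(x)$, it follows from (\ref{contr}) that
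\begin{equation}
v(\mathsf T_x(z)-\phi(Tx))\ge v(z-\phi(x))+1,\qquad\textrm{if }v(z-\phi(x))>2\kappa(x).
\label{attr}
\end{equation}

We define $\mathsf T$ on each class modulo $\p^{2N}$. Call a class {\it central} if it contains a value $\phi(x)$ with $x\in\mathcal P$. This $x$ is unique, by (ii), and we set $\mathsf T=\mathsf T_x$ on the class, as we may by (iii). On a non-central class the number
$$D(z)=\max\{v(z-\phi(x)):\ x\in\mathcal P,\ \kappa(x)=0\}$$
is constant, and $1\le D(z)<2N$, by (iv). Choose a point $x$ at which the maximum is attained, and set $\mathsf T=\mathsf T_x$ on the class.

By (\ref{attr}), the quantity $D$ increases strictly along an orbit as long as the orbit stays outside the central classes. So every orbit enters a central class. From then on it stays in central classes and converges to the orbit of a point $\phi(x)$, again by (\ref{attr}). This proves (c). It also shows that the periodic points of $\mathsf T$ are exactly the numbers $\xi=\phi(x)$, $x\in\mathcal P$, and for these $\mathsf T(\xi)=\phi(\sigma x)=\sigma\xi$.

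Suppose that $\rho\in\textrm{Gal}(\overline F/F)$ fixes $\xi=\phi(x)$. Then $\rho x$ is a periodic point of $\g$, so it lies in $W^{ord}$. As $\phi(\rho x)=\xi$ is integral, (i) gives $\rho x\in W$. Thus $\rho x\in\mathcal P$, and $\rho x=x$ by (ii). Hence $F(\xi)=F(x)$, and (b) follows from Theorem 1.1 and Proposition 3.2.

The congruence in (a) follows from (\ref{lift}). The graph of $\g$ is the image of the curve of level $U\cap\beta U\beta^{-1}$, which is irreducible over $F$. Its image under $\phi\times\phi$ is dense in an irreducible plane curve $G(x,y)=0$ over $F$, and this curve contains all the points $(z,\mathsf T(z))$. $\square$ \bigskip

By enlarging the ground field one can reach the imaginary quadratic fields in which $5$ does not split. \bigskip

\noindent{\bf Corollary 4.3.} {\it There is a single $5$-adic algebraic function $\mathsf T$, defined over a quintic field $F$, such that every ring class field of conductor prime to $5$, over every imaginary quadratic field, lies in $F(\xi)$ for some periodic point $\xi$ of $\mathsf T$.} \medskip

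\noindent{\it Proof.} By weak approximation there is a totally real quintic field $F$ with a completion $F_\p=\Q_5(\sqrt2,\sqrt5)$. Take $\mathfrak d=\mathfrak N=(1)$. For any imaginary quadratic field $k$, the prime $\p$ splits in $K=kF$. So $\OO=\oo+f\OO_K$ is admissible if $5\nmid f$. The norm from $K$ to $k$ carries $\hat\OO^\times$ into the units of the completed order of conductor $f$ in $k$. Hence $F_{\OO,\wp}$ contains the ring class field of that order. $\square$

\section{The class number formula.}

From now on $\mathfrak n=\mathfrak d=(1)$ and $s=\max(m,1)$. The algebra $B$ is unramified at all finite primes. It is indefinite for odd $\nu$ and totally definite for even $\nu$. Put
$$P_n=\sum_{k\mid n}\ \sum_{\OO\in\mathfrak D_k}[F_{\OO,\wp}:K].$$
By Theorem 2.2 there are $2P_n$ points of period $n$, the factor $2$ coming from the choice of $\wp$. Class field theory gives
\begin{equation}
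[F_{\OO,\wp}:K]=h(\OO)\,[(\OO_K/\wp'^m)^\times:\textrm{image of }\OO^\times].
\label{deg}
\end{equation}
This equals $e\,h(\OO)$, except possibly for the finitely many orders with $\OO^\times\ne\oo^\times$.

Let $\mathcal S$ be the space of adelic Hilbert cusp forms of parallel weight $2$ and level $U$. Let $\mathsf U$ be the Hecke operator on $\mathcal S$ given by the double coset $U\beta^{-1}U$. \bigskip

\noindent{\bf Proposition 5.1.} {\it If $F\ne\Q$, then $P_n=h_nq^n+(-1)^\nu\tr(\mathsf U^n\mid\mathcal S)$ for all $n\ge1$.} \medskip

\noindent{\it Proof.} Here $X$ is a compact Riemann surface, possibly disconnected. Let $X'$ have level $U'=U\cap\beta^nU\beta^{-n}$. The $n$-th iterate of $\g$ is given by the maps $\pi_1[\tau,g]=[\tau,g]$ and $\pi_2[\tau,g]=[\tau,g\beta^n]$ from $X'$ to $X$. A coincidence point of $\pi_1$ and $\pi_2$ lies over a point of period $n$.

Let $(\tau,g)$ be an adapted pair for such a point, and suppose that $[\tau,gu]\in X'$ is a coincidence point, with $u\in U_\p$. Then $gu\beta^nU=\iota(\pi)^{-1}gU$ for some $\pi$ satisfying (\ref{pi}). The right side is $g\beta^nU$, so $u\in U'$. Conversely, $u=1$ gives a coincidence. So there is exactly one coincidence point over each point of period $n$.

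The stabilizer of $(\tau,g)$ is $K^\times\cap U_{\OO,\wp}$ at both levels. If it acts on $\mathcal H$ through a group of order $w$, then in suitable local coordinates $\pi_1$ is the identity and $\pi_2$ is multiplication by $(\pi/\bar\pi)^w$. This number is not $1$, because it has positive valuation at $\wp$. Every coincidence is therefore simple, and the Lefschetz formula gives
$$2P_n=\sum_{i=0}^2(-1)^i\tr(\pi_{2*}\pi_1^*\mid H^i(X,\C)).$$
By Lemma 2.1, $\pi_{2*}\pi_1^*$ is the $n$-th power of the operator $U\beta^{-1}U$.

We now use the Eichler-Shimura isomorphism and the Jacquet-Langlands correspondence \cite{jl}. Each character $\omega$ of the narrow class group contributes a line to $H^0$ and a line to $H^2$, with eigenvalue $q\,\omega(\p)$. The rest of the cohomology consists of two copies of $\mathcal S$. Both are in degree $1$ if $\nu$ is odd, and they are in degrees $0$ and $2$ if $\nu$ is even. Since $\sum_\omega\omega(\p)^n=h_n$, the formula follows. $\square$ \bigskip

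\noindent{\it Proof of Theorem 1.3.} Let $F\ne\Q$. The nonzero eigenvalues of $\mathsf U$ are read off in the standard way from the local components at $\p$ of the representations occurring in $\mathcal S$. An unramified twist of the Steinberg representation gives a root of unity. A principal series $\pi(\mu_1,\mu_2)$ gives $\sqrt q\,\mu_i(\varpi)$ for each unramified $\mu_i$. No other component gives a nonzero eigenvalue. Let $\alpha_1,\dots,\alpha_b$ be the eigenvalues coming from principal series. They have absolute value $\sqrt q$, by the Ramanujan conjecture for these forms \cite{bl}.

The operator preserves integral cohomology. So the $\alpha_i$ are algebraic integers, and the roots of unity occur in full Galois orbits. The sum of the $n$-th powers of these roots of unity is thus a finite linear combination of the indicator functions of the conditions $t\mid n$. Its M\"obius transform vanishes for large $n$. M\"obius inversion of Proposition 5.1, together with (\ref{deg}), now gives (\ref{gen}).

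If $F=\Q$, then $P_n=|I(\mathbb F_{p^n})|$, by Proposition 3.2. The points of $I$ are the ordinary non-cuspidal points on the Igusa curve of level $p^m$ over the $j$-line. So (\ref{gen}) follows in the same way from Weil's theorem, with $b$ equal to twice the genus of that curve. $\square$ \bigskip

\noindent{\bf Corollary 5.2.} {\it If $h^+=1$ and $b=0$, then (\ref{exact}) holds for all large $n$. Otherwise its two sides differ by at least $cq^{n/2}$ for infinitely many $n$, where $c>0$.} \medskip

\noindent{\it Proof.} The first statement is clear. If $h^+>1$, the ratio of the two sides tends to $h^+$ along the multiples of $h^+$. If $h^+=1$ and $b>0$, the difference is $\pm\frac1e\sum_i\alpha_i^n+O(q^{n/4})$. By Dirichlet's approximation theorem, all the numbers $(\alpha_i/\sqrt q)^n$ are close to $1$ for infinitely many $n$. $\square$

\section{Identifying the exact formulas.}

\subsection{The cases in which the formula holds.}

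Let $F=\Q$, so that $e>1$ means $p^m\ge5$. The Igusa curve of level $p^m$ has genus $0$ exactly when $p^m\le11$, by the genus formula in \cite{ig}. Corollary 5.2 thus disposes of all $p^m>11$.

For $p^m\in\{5,7,8,9,11\}$ the cusps and supersingular points of this curve are rational over $\mathbb F_p$. Indeed, the covering of the $j$-line splits completely at $\infty$, and it is totally ramified at the supersingular invariants, which lie in $\mathbb F_p$. So $P_n-p^n$ is constant. The only admissible orders with extra units are $\mathbb Z[i]$ for $p=5$ and $\mathbb Z[\zeta_3]$ for $p=7$. They lie in $\mathfrak D_1$, by (\ref{deg}). This proves (\ref{exact}) for all $n>1$. \medskip

Next let $F=\Q(\sqrt5)$, $q=29$ and $\theta=\frac{1+\sqrt5}2$. The units $-1$ and $\theta$ generate the squares modulo either prime over $29$. Since $\theta^{14}-1$ has norm $-29^2$, each of these primes divides it exactly once. Hence $\oo^\times$ is dense in the squares of $\oo_\p^\times$. So $e=2$, the fields $F_{\OO,\wp}$ do not depend on $m\ge1$, and we may take $m=1$.

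The order $R$ is the ring of icosians, which has class number $1$ and unit group $R^\times/\oo^\times\cong A_5$. The components of $X$ are the orbits of this group on $\oo^\times\backslash GL_2(\oo_\p)/U_\p$, a set with $(29^2-1)/14=60$ elements. A unit with a fixed point must have an eigenvalue which is a square in $\mathbb F_{29}^\times$. But $\mathbb F_{29}$ contains no primitive third or fifth root of unity, and $\sqrt{-1}$ is not a square in $\mathbb F_{29}$. So the action is free, $X$ is a single sphere, and $\mathcal S=0$. Thus $P_n=29^n$. The only admissible order with extra units is $\oo[i]$. It has class number $1$ and lies in $\mathfrak D_1$, by (\ref{deg}). Therefore
$$\sum_{\OO\in\mathfrak D_n}h(\OO)=\frac12\sum_{k\mid n}\mu(n/k)\,29^k,\qquad n>1.$$

\noindent{\bf Example 2.} Let $F=\Q$ and $p^m=13$. An order in $\mathfrak D_1$ contains an element of norm $13$ and trace $\equiv\pm1$ (mod $13$), so it has discriminant $-51$. Hence $P_1=12$. The Igusa curve has genus $1$, six cusps and one supersingular point, which gives $P_n=13^n-6-\alpha^n-\bar\alpha^n$ with $\alpha+\bar\alpha=-5$. The orders of discriminants $-3$ and $-4$ lie in $\mathfrak D_2$ and $\mathfrak D_3$, with degrees $2$ and $3$ in (\ref{deg}). For $n=2$ both sides of (\ref{exact}) happen to equal $26$. For $n=3$ they are $352$ and $364$.

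\subsection{An inequality for the conductor.}

To finish the proof of Theorem 1.4 we assume
$$F\ne\Q,\qquad e>1,\qquad h^+=1,\qquad b=0,$$
and show that $F=\Q(\sqrt5)$ and $q=29$. Let $d$ be the discriminant of $F$.

Choose a character $\chi$ of $(\oo/\p^m)^\times$ of prime order $\ell$ which is trivial on $\oo^\times$. Let $\p^k$ be its conductor, and put
$$Q=q^k,\qquad\psi=q^{k-1}(q+1).$$
Then $Q\ge4$, since $\chi(-1)=1$. The character $\chi$ defines a totally real cyclic extension $F'/F$ of degree $\ell$, with absolute discriminant
\begin{equation}
d'=d^{\ell}Q^{\ell-1}.
\label{disc}
\end{equation}
As $h^+=1$, totally positive units are squares. If $\ell=2$, it follows that $F'$ is generated by the square root of a generator of $\p$, so that
\begin{equation}
k=2v(2)+1;\qquad\textrm{and }Q=q\equiv1\ (\textrm{mod}\ 4)\textrm{ if }q\textrm{ is odd}.
\label{two}
\end{equation}

Let $X_0$ be the surface of level $\hat R^\times$. Since $b=0$, there are no cusp forms of level $1$, so $X_0$ is connected of genus $0$. It is the quotient of the upper half-plane or of the sphere by $\Gamma=R^1/\{\pm1\}$, where $R^1$ is the group of units of norm $1$. By the formulas of Eichler and Shimizu \cite[Chs. 26, 39]{vq}, its orbifold Euler characteristic is $(-1)^\nu2M$, where
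\begin{equation}
M=2^{1-\nu}|\zeta_F(-1)|=2\zeta_F(2)\,d^{3/2}(2\pi)^{-2\nu}.
\label{mass}
\end{equation}
By the argument preceding Theorem 2.2, any CM order $\OO$ belongs to exactly $h(\OO)$ points of $X_0$. Each has stabilizer $\OO^\times/\oo^\times$, of order $w(\OO)$, say, and the elements of this group are represented by roots of unity. Computing the Euler characteristic separately on the elliptic points and on their complement gives, for a finite-dimensional representation $V$ of $\Gamma$,
\begin{equation}
\sum_i(-1)^i\dim H^i(\Gamma,V)=(-1)^\nu2M\dim V+\mathcal E(V),
\label{euler}
\end{equation}
where
$$\mathcal E(V)=\sum_\OO\frac{h(\OO)}{w(\OO)}\sum_{1\ne c\in\OO^\times/\oo^\times}\tr(c\mid V).$$

Let $V$ be the representation of $GL_2(\oo/\p^k)$ induced from the character $\left(\begin{smallmatrix}*&*\\0&y\end{smallmatrix}\right)\mapsto\chi(y)$. It has dimension $\psi$. The trace of $c$ is the sum of the values $\chi(y)$ over the lines in $\mathbb P^1(\oo/\p^k)$ fixed by $c$, where $y$ is the eigenvalue of $c$ on the quotient by the line. By Shapiro's lemma, $H^*(\Gamma,V)$ is made up of cusp forms of level $\p^k$ whose character has conductor $\p^k$. The local component of such a form is a principal series with one unramified character. Since $b=0$, this cohomology vanishes. Applying (\ref{euler}) to $V$ and to the trivial representation gives
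\begin{equation}
\mathcal E(V)=-(-1)^\nu2M\psi,\qquad\mathcal E(1)=2-(-1)^\nu2M.
\label{both}
\end{equation}

A single trace can be as large as $\psi$, when $c$ is scalar modulo $\p^k$. On average the traces are small. \bigskip

\noindent{\bf Lemma 6.1.} {\it We have $|\mathcal E(V)|\le2\,\mathcal E(1)$.} \medskip

\noindent{\it Proof.} Fix $K$, $c$, and the part of the conductor of $\OO$ prime to $\p$. The corresponding orders containing $c$ are $\OO_0,\dots,\OO_r$, where $\OO_i$ has conductor $\p^i$ at $\p$, and $\OO_{r,\p}=\oo_\p[c]$. Let $\epsilon=1,0,-1$ according as $\p$ splits, ramifies or is inert in $K$. The weights $h(\OO_i)/w(\OO_i)$ are proportional to
$$a_0=1,\qquad a_i=q^{i-1}(q-\epsilon)\quad(i\ge1).$$
The sums $A_i=a_0+\dots+a_i$ satisfy $A_{i+1}=qA_i+1-\epsilon\ge qA_i$. If $t_i$ denotes the trace of $c$ at a point with order $\OO_i$, we must show that $\sum_ia_i|t_i|\le2A_r$.

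Put $j=r-i$, and write $c=x+\varpi^jc'$, with $x\in\oo_\p$ and $\OO_{i,\p}=\oo_\p[c']$. The lattice $\oo_\p^2$ is free of rank one over this ring. So if $j<k$, and $P$ is the characteristic polynomial of $c'$, then
$$t_i=q^j\sum_y\chi(x+\varpi^jy),$$
where $y$ runs through the roots of $P$ in $\oo/\p^{k-j}$. If $P$ is separable modulo $\p$, then $i=0$ and there are at most two roots. Otherwise $P$ has a double root modulo $\p$. In that case $|t_i|=q^{k-1}$ if $j=k-1$. If $j\le k-2$, the set of roots is stable under adding $\p^{k-j-1}$, and $t_i=0$ because $\chi$ is nontrivial on $1+\p^{k-1}$.

If $r<k$, it follows that only $t_0$ can be nonzero, and $|t_0|\le2q^r\le2A_r$. If $r\ge k$, put $n=r-k+1$. Then $|t_i|\le\psi$ for $i<n$, while $|t_n|=q^{k-1}$ and $t_i=0$ for $i>n$. Therefore
$$\sum_ia_i|t_i|\le q^{k-1}\big((q+1)A_{n-1}+a_n\big)=q^{k-1}(qA_{n-1}+A_n)\le2q^{k-1}A_n\le2A_r.\quad\square$$

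The lemma and (\ref{both}) give $M(\psi+2(-1)^\nu)\le2$. By (\ref{mass}),
\begin{equation}
d^{3/2}\,\big(\psi+2(-1)^\nu\big)<(2\pi)^{2\nu}.
\label{main}
\end{equation}

\subsection{Fields of degree at least three.}

We use the following facts about totally real fields. By Voight's enumeration \cite{ve}, the least discriminants in degrees $3$ through $9$ are
$$49,\quad725,\quad14641,\quad300125,\quad20134393,\quad282300416,\quad9685993193.$$
The root discriminant exceeds $12.8$ in degree $9$, and it exceeds $14$ in all higher degrees. The cubic fields with $d<404$ are those in the table below. Odlyzko's unconditional bound $29.099^n\exp(-8.3185)$ for the discriminant in degree $n$ \cite{od} shows that the root discriminant exceeds $16.6$, $19.1$ and $22.5$ in degrees at least $15$, $20$ and $33$, respectively. \medskip

Let $\nu\ge3$. Since $\psi\ge Q+1$, (\ref{main}) and the least discriminants give $Q\le180$. Since $(2\pi)^{4/3}<11.6$, (\ref{disc}) and (\ref{main}) show that the root discriminant of $F'$ satisfies
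$$\textrm{rd}(F')<11.6\,\big(Q^{1-1/\ell}(Q-1)^{-2/3}\big)^{1/\nu}.$$
If $\ell\ge5$, then $Q\ge8$, and the right side is less than $11.6\,(1.1\cdot180^{1/3-1/\ell})^{1/\nu}$. For $\nu\ge4$ this is less than $18.4$, while $F'$ has degree at least $20$. For $\nu=3$ and $\ell=5$, $\ell=7$, $\ell\ge11$, it is less than $15.1$, $16.7$, $21.4$, in degrees $15$, $21$ and at least $33$. All of these are impossible.

If $\ell\le3$, then $\textrm{rd}(F')<11.6\,(4/3)^{2/9}<12.4$. Hence $\ell\nu\le8$, and $\ell=2$. For $\nu=4$, (\ref{main}) gives
$$d'=d^2Q<11.6^8\,Q(Q+3)^{-4/3}<11.6^8\cdot7^{-1/3}<1.8\cdot10^8,$$
which is below the least octic discriminant. \medskip

There remains the case $\nu=3$, $\ell=2$, in which
\begin{equation}
d^2Q\ge300125,\qquad d^{3/2}(\psi-2)<61529,\qquad\mathcal E(V)=2M\psi>0.
\label{cubic}
\end{equation}
Up to sign, the roots of unity $c$ have order $3$ or $4$, or order $7$ (if $d=49$) or $9$ (if $d=81$). Suppose that $q\equiv5$ (mod $24$). Then $\chi(\sqrt{-1})=-1$, so elements of order $4$ have trace $-2$. Those of order $3$ or $9$ fix no line, and neither do those of order $7$, unless $q\equiv1$ (mod $7$). As $\mathcal E(V)>0$, this case can only occur if $d=49$ and $q\equiv1$ (mod $7$).

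In particular $Q\ne5$. By (\ref{two}) we have $\psi\ge10$, and so $d<404$. The table lists these fields, the minimal polynomial of a generator $\theta$ of $\oo$, and a range for $Q$ given by (\ref{cubic}). The last column lists the values of $Q$ in this range which are compatible with (\ref{two}), with the last paragraph, and with the factorization of the polynomial modulo $p$.

\begin{center}
\begin{tabular}{c|l|c|c}
$d$ & polynomial & range of $Q$ & possible $Q$\\ \hline
49 & $x^3-x^2-2x+1$ & 125--180 & none\\
81 & $x^3-3x-1$ & 46--85 & 73\\
148 & $x^3-x^2-3x+1$ & 14--35 & 17, 25\\
169 & $x^3-x^2-4x-1$ & 11--29 & 13\\
229 & $x^3-4x-1$ & 8--18 & 8, 13\\
257 & $x^3-x^2-4x+3$ & 8--15 & 9\\
316 & $x^3-x^2-4x+2$ & 8--11 & 8\\
321 & $x^3-x^2-4x+1$ & 8--11 & none\\
361 & $x^3-x^2-6x+7$ & 8--9 & none
\end{tabular}
\end{center}

In each of the eight cases $\p$ is unique up to automorphisms of $F$. In seven of them there is a unit $\eta$ with $\chi(\eta)=-1$, contrary to the choice of $\chi$:

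\begin{center}
\begin{tabular}{c|l|c|l}
$(d,Q)$ & modulo $\p^k$ & $\eta$ & residue of $\eta$\\ \hline
$(81,73)$ & $\theta\equiv14$ & $\theta$ & $14$\\
$(148,17)$ & $\theta\equiv8$ & $\theta-2$ & $6$\\
$(148,25)$ & $\theta^2+2\theta+3\equiv0$ & $\theta$ & norm $3$ in $\mathbb F_5$\\
$(229,8)$ & $\theta\equiv5$ & $\theta$ & $5$\\
$(229,13)$ & $\theta\equiv5$ & $\theta$ & $5$\\
$(257,9)$ & $\theta^2-\theta-1\equiv0$ & $\theta-1$ & norm $-1$ in $\mathbb F_3$\\
$(316,8)$ & $\theta\equiv3$ & $2\theta-1$ & $5$
\end{tabular}
\end{center}

For $(d,Q)=(169,13)$, let $n_2\ge1$ and $n_3$ be the numbers of elliptic points of orders $2$ and $3$ on $X_0$. The elements of $\Gamma$ of these orders have traces $-2$ and $2$ on $V$. So (\ref{both}) reads
$$28M=-n_2+\tfrac43n_3,\qquad2+2M=\tfrac12n_2+\tfrac23n_3.$$
Then $24M=4-2n_2$, which forces $n_2=1$, $M=\frac1{12}$ and $n_3=\frac52$. This is absurd. Hence $\nu\ge3$ is impossible.

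\subsection{Real quadratic fields.}

Let $\nu=2$. Then $\Gamma$ is a finite rotation group of order $1/M$. It has elements of orders $2$ and $3$, coming from $\oo[i]$ and $\oo[\zeta_3]$. Thus $M\le\frac16$, and (\ref{mass}) gives $d\le25$. Since $h^+=1$, we have
$$d=5,\ 8,\ 13,\ 17,\qquad\textrm{with}\quad\zeta_F(-1)=\tfrac1{30},\ \tfrac1{12},\ \tfrac16,\ \tfrac13.$$
So $\Gamma$ has order $60,24,12,6$, respectively. An element of order $n$ requires $2\cos(\pi/n)\in F$, so $n\le5$. Therefore $\Gamma\cong A_5,S_4,A_4,S_3$.

Since $V^\Gamma=0$, every line in $\mathbb P^1(\oo/\p^k)$ has a stabilizer on which $\chi$ is nontrivial. Hence every line is fixed by an element of order $\ell$.

Suppose that $\ell=p$. Then $k\ge2$, and the minimal polynomial of $i$, $\zeta_3$ or $\zeta_5$ over $F$ has a root modulo $\p^k$. For $p=3$ or $5$ this is impossible, because $\zeta_p-1$ satisfies an Eisenstein polynomial at $\p$. (The prime $3$ is unramified in the four fields, and $\ell=5$ requires $d=5$.) For $p=2$, (\ref{two}) and Hensel's Lemma would make $-1$ a square in $F_\p$. This is false in $\Q_2$, $\Q_2(\sqrt5)$ and $\Q_2(\sqrt2)$.

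Thus $\ell\ne p$ and $k=1$. An element of order $\ell$ then fixes at most two lines. So $q+1$ is at most twice the number of subgroups of order $\ell$ in $\Gamma$. We compare this with (\ref{disc}).

If $\ell=5$, then $d=5$ and $q\le11$, so $d'<14^{10}$ in degree $10$. If $\ell=3$, then either $d=5$ and $q\le19$, or $d\le17$ and $q\le7$, so $d'<300125$ in degree $6$. Both are impossible.

Hence $\ell=2$, with $q\equiv1$ (mod $4$) and $d^2q\ge725$. For $d=13$ or $17$ we get $q=5$, but $5$ is inert in these fields. For $d=8$ we get $12\le q\le17$, and so $q=17$, since $13$ is inert. But the unit $1+\sqrt2$ is then congruent to $7$ or $12$, and neither is a square modulo $17$. For $d=5$ we get $29\le q\le29$.

So $F=\Q(\sqrt5)$ and $q=29$. Together with Corollary 5.2 and Section 6.1, this proves Theorem 1.4. $\square$

\end{document}
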